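# Frozen walls and localization in cold atomic gases with strong binary disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a density wave in an interacting chain with strong binary disorder $\pm D$ fails to relax on every time scale polynomial in $D$. The interaction need not be weak. The result holds for the XXZ chain, including the Heisenberg point, and for the Bose-Hubbard chain, for all but countably many couplings and uniformly in the system size. Up to time $D^k$ the entanglement entropy of the purified state stays below a constant independent of $D$, and the even-odd occupation difference returns close to its initial value for a finite fraction of the time. For the Heisenberg chain and for almost every anisotropy, the entropy is at most $Ct^{C/\ln D}$ up to stretched-exponential times.

---

Optical lattices allow one to prepare a density wave and to watch it decay, and its survival has become a standard probe of many-body localization (MBL) [1]. Andraschko, Enss, and Sirker proposed to supply the disorder through a second, frozen species [2]. This gives a binary potential, whose average can be taken exactly by purification [3]. Their simulations reach $Jt\sim100$ and show a persistent density wave and logarithmic entanglement growth. Later work on the model has also been numerical [4,5].

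On the rigorous side, MBL has been derived from an assumption of limited level attraction [6–8], and without it for heavy-tailed weak links [8]. Anomalously slow transport has been proved for strong continuous disorder [9] and for non-resonant fields [10]. These results do not cover binary disorder, where a finite fraction of the bonds is resonant however strong the field is. Prethermalization theorems [11] do apply, but the single charge they conserve does not by itself limit entanglement.

In this letter we prove localization bounds for binary disorder at finite interaction strength. In units $J=1$, the mobile bosons on an open chain of $N$ sites are described by

$$H=-\tfrac12\sum_j(a_j^\dagger a_{j+1}+h.c.)+\sum_j\left[\tfrac U2n_j(n_j-1)+Vn_jn_{j+1}+D\sigma_jn_j\right].\tag1$$

The $\sigma_j=\pm1$ are independent, and equal $+1$ with probability $p\in(0,1)$. The hard-core limit is the XXZ chain

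$$H=\sum_j\left(-s_j^xs_{j+1}^x-s_j^ys_{j+1}^y+\Delta s_j^zs_{j+1}^z+D\sigma_js_j^z\right),\tag2$$

with $\Delta=V$ and $n_j=s^z_j+1/2$. We take $N$ even and start from the state $|\psi_0\rangle$ with one particle on each even site. The purified state is

$$|\Psi(t)\rangle=\sum_\sigma\sqrt{p_\sigma}\,|\sigma\rangle\otimes e^{-iH_\sigma t}|\psi_0\rangle ,$$

where $p_\sigma$ is the probability of the configuration stored in the ancillas. We study $\Delta n(t)=N^{-1}\sum_j(-1)^j\langle n_j\rangle$ and the entanglement entropy $S_{\rm ent}(t)$ of $|\Psi(t)\rangle$ across any cut. Measuring the ancillas is a local operation, so $S_{\rm ent}$ also bounds the disorder-averaged entropy without ancillas.

Consider first $D=\infty$, where hopping occurs only inside segments of constant $\sigma$. The occupation of a segment of length one is conserved, so its interaction with each neighbor is just a static field. Such sites cut the chain exactly. Hence $S_{\rm ent}$ is bounded at all times for every $U$, $V$, and $\Delta$, extending the bound for $V=0$ in Ref. [2]. At finite $D$, particles tunnel across these sites with an amplitude of order $1/D$, and a better barrier is needed.

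Our main result applies in two cases:

- **(A)** the chain (2), with $\omega=\sqrt{1+\Delta^2}\notin\mathbb Q+\mathbb Q\Delta$;
- **(B)** the chain (1), with $V=0$ and $U$ outside a countable set defined in Sec. II.

Condition (A) excludes countably many values and admits $\Delta=1$. For every integer $k\ge1$ and every $\eta>0$ there are $C_k$, $c>0$, and $D_0$ such that, for all $D\ge D_0$ and all $N$:

1. $S_{\rm ent}(t)\le C_k$ for $0\le t\le D^k$.
2. In every interval $[0,T]$ with $T\le D^k$, we have $\Delta n(t)\ge1/2-\eta$ for at least a fraction $c$ of the time.
3. There is a local projector $O_j$ on atoms and ancillas, independent of $D$, with $\langle O_j(t)\rangle-\langle O_{j+1}(t)\rangle\ge c$ for all $t\le D^k$ and all even $j$ away from the ends.

Since $c$ does not depend on $D$, the revivals in statement 2 recur at times of order $D^k$. Statement 3 says that the two-site periodicity is detectable throughout.

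In case (A) more is true if, for some $\gamma,\tau>0$,

$$|a+b\Delta+c\,\omega|\ge\gamma\,(|a|+|b|+|c|)^{-\tau}\tag3$$

for all integers $a,b$ and $c\ne0$. This holds for $\Delta=1$ with $\tau=1$, and for almost every $\Delta$ with $\tau=7$. Then, for large $D$ and all $N$,

$$S_{\rm ent}(t)\le C\,t^{C/\ln D}\qquad\text{for }1\le t\le e^{D^\kappa},\qquad\kappa=\frac1{24+4\tau},\tag4$$

with $C$ depending only on $\Delta$ and $p$.

The mechanism is simplest for the XXZ chain. In the pattern $+--+--+\cdots$, a dimer between antiparallel spins has the levels $-\Delta/4\pm\omega/2$. If all dimers are in the lower level, the coefficient of $\omega$ in the energy is minimal, and any local change raises it. We enclose this core between two stretches $+-+-\cdots$. To leading order these exchange energy only in rational multiples of $\Delta$ and $D$. They act as filters: whatever the rest of the chain does, they cannot supply the missing multiple of $\omega$. The core is therefore frozen to an order in $1/D$ proportional to its length. The Néel state has a nonzero overlap with the frozen state, so such walls occur with finite density.

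For the Bose-Hubbard chain the filters exchange only multiples of $U$. The core now consists of long segments in their ground states, whose excitation energies generically avoid these multiples. A further argument controls the unbounded occupation numbers.

Frozen regions are familiar from Hilbert-space fragmentation [12], which has also been used to interpret slow dynamics with discrete disorder [13]. Conservation laws from incommensurate energies appear in Ref. [14], and power laws from rare barriers in Refs. [5,15]. The new ingredient is the filter, which protects a state present in the density wave against arbitrary surroundings.

Two consequences follow for the simulations of Ref. [2]. First, a law $S_{\rm ent}\simeq\alpha\ln t$ with $\alpha$ independent of $D$ cannot persist as $D\to\infty$: if it holds up to $t=D$, statement 1 forces $\alpha=O(1/\ln D)$. Second, at large $D$ the number of states needed at a cut for a prescribed discarded weight is independent of $D$, $N$, and $t\le D^k$.

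To conclude, strong binary disorder prevents relaxation beyond all orders in $1/D$ in both models, without a weak-coupling or level-statistics assumption. We have not proved an MBL phase at fixed $D$ and infinite time, nor determined the sign of the time average of $\Delta n$. The constants are far from sharp, and the revival fraction we obtain is extremely small.

---

# Supplemental Material

Sections I and II construct the walls. Section III reduces the problem to chains of polynomial length, and Sec. IV derives the main results.

Let $Q=\sum_j\sigma_jn_j$ and $k'=4k+5$. We take $n=24k'$ in case (A) and $n=24k'+1$ in case (B). Throughout, $D$ is large and $t\le D^k$. The constant $C$ may change from line to line. It is independent of $D$ and $N$, and in case (A) also of $k$.

A *wall with leak $\varepsilon$* consists of a disorder pattern $w$ on an interval $I$, a subspace $\mathcal K=\mathcal H_l\otimes\mathcal H_r\otimes\mathbb C^d$ of its Hilbert space, and a number-conserving isometry $W$ from $\mathcal K$ into that Hilbert space. Here $\mathcal H_l$ and $\mathcal H_r$ describe sites near the two ends of $I$, and $\mathbb C^d$ is a label. Whenever $\sigma=w$ on $I$, we require

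$$\|HW-WH_s\|\le\varepsilon.\tag{S1}$$

The Hamiltonian $H_s$ keeps the terms of $H$ not touching $I$ and replaces the others by terms depending only on $w$. It conserves the label. For each label it is a sum of a left and a right part, each conserving particle number. The *weight* of the wall is $\|W^\dagger\psi_0\|^2$.

## I. Walls in the XXZ chain

### Unperturbed spectrum

On $I=\{0,\dots,5n\}$ take

$$w=(+-)^{n/2}\,(+--)^n\,+\,(-+)^{n/2}.$$

The sites $n,\dots,4n$ form the core, with $n$ dimers between $n+1$ single sites. The other sites form the filters. Write $H_I(z)=H_0+h(z)$ with $h(z)=\sum_bz_bh_b$, where $h_b$ are the hopping terms on bonds of unequal potential. The physical value is $z_b=1$.

The operator $H_0$ commutes with $Q$ and with $s^z$ on every single site. Apart from the field term, a dimer with neighboring spins $s,s'$ has the levels

$$\tfrac\Delta4\pm\tfrac\Delta2(s+s'),\qquad-\tfrac\Delta4\pm\tfrac12\sqrt{1+\Delta^2(s-s')^2}.$$

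For dimer $i$, assign $c_i=\pm1$ to the two levels $-\Delta/4\pm\omega/2$ occurring for $s\ne s'$, and $c_i=0$ otherwise. Up to a common constant, the eigenvalues of $H_0$ are

$$DQ+\tfrac14\Big(a+b\Delta+2\omega\sum_ic_i\Big),\qquad a,b\in\mathbb Z,\quad|a|,|b|\le Cn.$$

Let $R=\sum_i(c_i+1)$, and let $P_0$ project onto $\mathcal K=\ker R$. In $\mathcal K$ the filters are arbitrary, the single core spins alternate, and each dimer is in its lower level. The orientation of the core spins is the label, so $d=2$.

The spectrum $\Sigma_0$ of $H_0$ on $\mathcal K$ has at most $Cn^2$ points. By (A), its distance to the spectrum on $\mathcal K^\perp$ is at least some $g\in(0,1]$ independent of $D$. Under (3) we may take $g=n^{-\tau}/C$.

For $\Delta=1$, condition (3) holds because $(a+b)^2-2c^2$ is a nonzero integer. In general, the second derivative of $a+b\Delta+c\omega$ in $\Delta$ is $c/\omega^3$. On a compact interval, the set where this function is smaller than $x$ in modulus therefore has measure $O(\sqrt x)$. The Borel-Cantelli lemma gives (3) with $\tau=7$ almost everywhere.

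### Dressed subspace

Let $|z_b|\le\rho=D^{1/4}$. Let $\zeta$ run over the boundary of the complex $g/2$-neighborhood of $\Sigma_0$, which has length at most $Cn^2g$. The resolvent $G=(\zeta-H_0)^{-1}$ is bounded by $2/g$ in one sector of $Q$ and by $2/D$ in all others. Every $h_b$ changes $Q$, so

$$\big\||G|^{1/2}h(z)|G|^{1/2}\big\|\le Cn\rho/\sqrt{gD}.$$

Summing the resolvent series and integrating over $\zeta$ gives an analytic spectral projection $P(z)$ of $H_I(z)$, with

$$\|P(z)-P_0\|\le\xi:=Cn^3g^{-1/2}D^{-1/4}.\tag{S2}$$

For fixed $k$, $\xi\to0$ as $D\to\infty$. Under (3), $\xi\le CD^{-1/8}$ uniformly for $k\le D^\kappa$.

We use the direct rotation [16]. With inverses taken on $\mathcal K$, set

$$W=PP_0(P_0PP_0)^{-1/2},\qquad\widetilde W=(P_0PP_0)^{-1/2}P_0P,\qquad H_{\rm eff}=\widetilde WH_IW.$$

These operators are analytic in $z$, with $\|W\|,\|\widetilde W\|\le2$ and $H_IW=WH_{\rm eff}$. For real $z$, $W$ is an isometry onto the range of $P$, and $\widetilde W=W^\dagger$.

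### Locality

We use the following uniqueness property. Suppose $P'(z)$ is a continuous family of projections commuting with $H_I(z)$, and $P'(0)=P_0$. Then $P'=P$, because $P(1-P')$ and $P'(1-P)$ are continuous families of projections that vanish at $z=0$.

Set $z_b=0$ on both bonds next to a single site $j$. Then $s_j^z$ is conserved, and $H_I(z)$ is a sum of commuting left and right parts. For small $z$, each part has its own perturbed projection onto the minimum of its share of $R$. By uniqueness, $P(z)$ is the product of the two.

Suppose $j$ lies in the left filter. Then $P(z)$ and $W(z)$ act trivially on site $0$, so $[X,W(z)]=0$ for any operator $X$ on that site. The choices $j=1,3,\dots,n-1$ give $n/2$ disjoint pairs of bonds. Every Taylor monomial of $[X,W(z)]$ must contain a variable from each pair, and thus has degree at least $n/2$. The Schwarz lemma on the line $z_b\equiv z$ gives

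$$\|[X,W(1)]\|\le4\|X\|\rho^{-n/2}.\tag{S3}$$

The same holds at site $5n$.

Suppose instead that $j$ is one of the $n-1$ interior single sites of the core. For each label, $W$ is then a tensor product, and $H_{\rm eff}$ is a sum of a left and a right operator.

Let $\Pi$ be the projection onto operators of this split form. It keeps the blocks $A$ that are diagonal in the label and maps them to ${\rm tr}_rA+{\rm tr}_lA-{\rm tr}A$, with normalized traces. It has norm at most 3 and preserves hermiticity and number conservation. As before, every monomial of $(1-\Pi)H_{\rm eff}$ has degree at least $n-1$, so

$$\|(1-\Pi)H_{\rm eff}(1)\|\le CnD\rho^{-(n-1)}.\tag{S4}$$

Define $H_s$ by replacing $H_I$ with $\Pi H_{\rm eff}(1)$. Applying (S3) to the two bonds leaving $I$, and using (S4), proves (S1) with

$$\varepsilon\le CD^{-n/8}.\tag{S5}$$

### Weight

In the Néel state, each dimer has $c_i=-1$ with probability $u=(1+\Delta/\omega)/2>0$, and $c_i=1$ otherwise. Hence $\|P_0\psi_0\|^2=u^n$. Since this can be smaller than $\xi$, we need a relative error bound.

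The operator $\Theta=n^{R/4}$ commutes with $H_0$ and $Q$. Each $h_b$ overlaps at most two of the $c_i$, so $\|\Theta h_b\Theta^{-1}\|\le n\|h_b\|\le\rho\|h_b\|$. The proof of (S2) then gives $\|\Theta(P(1)-P_0)\Theta^{-1}\|\le\xi$. Moreover,

$$\|\Theta^{-1}\psi_0\|^2=\big(u+\tfrac{1-u}n\big)^n\le e^{1/u}u^n.$$

With $\phi=P_0\psi_0/\|P_0\psi_0\|$, which satisfies $\Theta\phi=\phi$, we obtain

$$\|P(1)\psi_0\|\ge|\langle\psi_0|P(1)\phi\rangle|\ge u^{n/2}\big(1-e^{1/(2u)}\xi\big).$$

The weight is therefore at least $u^n/4$.

## II. Walls in the Bose-Hubbard chain

In this section $k$ is fixed and $N\le D^{k'}$. We first work in the model truncated to $n_j\le M=\lceil\ln^3D\rceil$, and then remove the truncation.

### Normal form

On an interval $I$ of bounded length there is an anti-Hermitian $\Omega=\sum_{j=1}^nD^{-j}\Omega_j$ such that

$$e^\Omega H_Ie^{-\Omega}=DQ+Z_0+\sum_{j=1}^{n-1}D^{-j}Z_j+O(D^{-n}M^C).\tag{S6}$$

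Here $Z_0$ describes the decoupled segments without the potential. Both $\Omega_j$ and $Z_{j-1}$ are sums of number-conserving terms spanning at most $j$ bonds, and have norm at most $M^C$. Each term of $Z_j$ commutes with $Q$.

This is the usual Schrieffer-Wolff recursion [11,16]. At order $D^{1-j}$ one solves $[\Omega_j,Q]+Y_j=Z_{j-1}$, where $Y_j$ consists of known nested commutators spanning at most $j$ bonds. Split each term of $Y_j$ according to the integer by which it changes $Q$. The component with no change goes into $Z_{j-1}$, and the others, divided by that integer, give $\Omega_j$. A Cauchy estimate in $1/D$ on a disk of radius $M^{-C}$ bounds the remainder.

To the same accuracy, the two transformed bonds leaving $I$ act on only its first and last $n$ sites. Each term in (S6) conserves the particle numbers on $+$ sites and on $-$ sites separately. No term straddles a whole segment of length $n$.

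### Removing the truncation

Divide the chain into blocks of length $\lceil\ln^2D\rceil$. Except with probability $Ne^{-(\ln^2D)/C}$, each full block contains the pattern $+^n-^n$. Choose one copy in every second block, and let $\mathcal U$ be the product of the corresponding $e^\Omega$.

Up to an error $ND^{-n}M^C$, the transformed Hamiltonian moves no particle across the midpoint of any chosen copy. Each $e^\Omega$ conserves the particle number in its interval. So $\mathcal U\psi_0$ has at most $C\ln^2D$ particles between consecutive midpoints, and this remains true at time $t$ up to a vector of norm $tND^{-n}M^C$. The operator $\mathcal U^\dagger$ maps such states to states with all $n_j<M$.

On states with all $n_j<M$ the full and truncated Hamiltonians agree. On the rest of the truncated space their difference is at most $CNM$. By Duhamel's formula, the two evolutions differ by at most $t^2N^2D^{-n}M^C$. Including the exceptional configurations, the purified states differ by at most $CD^{-2k'}$.

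### Frozen core

Recall that $n$ is odd, and take

$$w=-^n\,(+-)^n\,\big[(+^n-^n)^n+^n\big]\,(-+)^n\,-^n.$$

The bracket is the core. Let $I'$ be the core together with the two alternating filters. The core has odd length, so we can place $w$ with all $+$ sites of both filters initially empty.

Let $\mathcal H_*$ be the subspace in which the following particle numbers have their initial values:

- the number in each inner core segment;
- the number in each end segment of the core together with the $+$ sites of the adjacent filter.

All terms in (S6), and the transformed boundary bonds, preserve $\mathcal H_*$. Let $P_0$ project onto the subspace $\mathcal K$ in which every core segment is in its ground state with its initial particle number. The $+$ sites of the filters are then empty, and $d=1$. By the Perron-Frobenius theorem these ground states are simple and overlap every Fock state with that particle number. Thus $P_0\psi_0\ne0$.

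On $\mathcal H_*$, the part of $Z_0$ inside $I'$ has the eigenvalues $E(U)+mU$. Here $m$ is an integer contributed by the filters, and $E(U)$ is one of finitely many core energies, independent of $M$. These can be chosen analytic in real $U$ [16]. Let $E_*(U)$ be the frozen energy.

At $U=0$, a boson in a core segment has energy at least $-\cos\frac\pi{n+1}<0$, with equality only in the lowest orbital. The core never holds more than its initial particle number. Hence $E(0)>E_*(0)$ for every other level, and each function $E(U)-E_*(U)+mU$ has only isolated zeros. The exceptional set in (B) is the union of these zeros over all odd $n\ge3$, all levels, and all $m$. Outside it, the spectra on $\mathcal K$ and on $\mathcal H_*\ominus\mathcal K$ are separated by a gap independent of $M$ and $D$.

### Locality

Perturb this part of $Z_0$ by the terms of $Z_1,\dots,Z_{n-1}$ lying inside $I'$, each with its own coefficient $z_\mu$. The resolvent series defines $P$, $W$, and $H_{\rm eff}$ as in Sec. I, now for $|z_\mu|\le M^{-C}$. The physical coefficient of a term of $Z_j$ is $D^{-j}$. Such a term crosses at most $2j$ bonds.

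Cut a bond between two segments by setting to zero the coefficients of all terms that cross it. As in Sec. I, uniqueness makes $P$ factorize.

- For each of the $2n$ cuts between core segments, $H_{\rm eff}$ splits. Hence $(1-\Pi)H_{\rm eff}$ vanishes to order at least $n$ in $1/D$.
- A term $Y$ of (S6) not contained in $I'$ reaches at most $n$ sites into a filter, and there are $n$ cuts in the filter beyond it. For each of them, the $+$ sites of the outer piece stay empty and $W$ acts as the identity there. Since $Y$ keeps those sites empty, $YW=WY$. Hence $[Y,W]$ vanishes to order at least $n/2$.

By the Schwarz lemma, both errors are at most $M^C(M^C/D)^{n/2}$. The operator $DQ$ and the transformed boundary bonds commute with $W$. On $\mathcal K$ these terms, and the terms $Y$, are already split.

Thus $e^{-\Omega}W$ is a wall for the truncated model and satisfies (S5). It tends to $P_0$ as $D\to\infty$, so its weight is bounded below independently of $D$.

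## III. Reduction to finite chains

Let $L\ge D^{4k+4}$, and keep only the sites within distance $L$ of a given cut. We claim that this changes the vector of Schmidt coefficients, and the expectation of any projector supported within distance $L/2$ of the cut, by at most $e^{-L^{1/4}}$. The argument follows Refs. [17,18].

For bosons we first need a crude occupation bound. Put $T=D^k$, $f_i(t)=e^{-(|i-j|+C_1t)/T}$, and $F=\exp\sum_if_in_i$. The hopping, whether truncated or not, contributes to $d\langle F\rangle/dt$ at most

$$C\sum_i|f_i-f_{i+1}|\,\langle F(n_i+n_{i+1})\rangle\le\frac CT\sum_if_i\langle Fn_i\rangle.$$

For large $C_1$, the explicit time dependence of $F$ compensates this. So $\langle F\rangle\le e^{CT}$, and the probability of $n_j\ge m$ is at most $e^{CT-m/C}$. By Duhamel's formula, truncating at $m=\lceil L^{1/3}\rceil$ on the sites within distance $L+1$ changes the state by at most $L^Ce^{-L^{1/3}/C}$. The same applies to the shortened chain.

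In both models, all terms within distance $L+1$ now have norm at most $h=CL^{2/3}$. The Lieb-Robinson bound [17] states that $\|[A(t),B]\|\le C\|A\|\|B\|e^{Cht-r}$ for operators at distance $r$, one of which acts on two sites. Since $ht\le CL^{11/12}$, deleting the bonds at distance $L$ has an exponentially small effect on the evolution of operators near the cut. This proves the claim for projectors.

For the Schmidt coefficients, write $e^{-iHt}=e^{-i(H_l+H_r)t}\mathcal V(t)$, where $H_l$ and $H_r$ are the two half chains. The first factor does not change the coefficients. The generator of $\mathcal V$ is the evolved bond across the cut, to which the same estimate applies.

In particular, the discarded weight $\mathcal T(\chi)=\sum_{i>\chi}\lambda_i$, with $\lambda_i$ the ordered Schmidt probabilities, satisfies

$$\mathcal T(e^{CL})\le e^{-2L^{1/4}}.\tag{S7}$$

Taking $L=D^{4k+4}$, we may from now on assume $N\le D^{k'}$. The reduction, the truncation of Sec. II, and $t\varepsilon$ together give an error of at most $\delta=CD^{-2k'}$.

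## IV. Entanglement entropy and density wave

### Decomposition into clusters

Tile the chain with cells of even length $\ell\le|I|+1$, each containing one position for $w$. Place the cut or site of interest in cell $0$. Call a cell blocked if the projector $|w\rangle\langle w|\otimes WW^\dagger$ has the value 1.

In the product state $\Psi(0)$ these events are independent. Their probability $\nu$ is the probability of $w$ times the weight, and is bounded below independently of $D$. In case (A), $\nu\ge e^{-Cn}$ and $\ell\le Cn$.

Let $\Psi_{mm'}$ be the component of $\Psi(0)$ whose nearest blocked cells are $-m$ and $m'$, with $m,m'\ge1$. An end of the chain counts as a wall without leak. Then

$$\Big\|\Psi(0)-\sum_{m,m'\le\Lambda}\Psi_{mm'}\Big\|^2\le2e^{-\nu\Lambda},\qquad\sum_{m,m'\le\Lambda}\|\Psi_{mm'}\|\le\Lambda.\tag{S8}$$

Apply (S1) to both walls. Up to a relative error $2t\varepsilon$, the component $\Psi_{mm'}$ is mapped by the two $W^\dagger$, evolves under $H_{\rm left}+H_{\rm mid}+H_{\rm right}$, and is mapped back. For fixed ancillas and labels, the three terms act on separate factors. The middle factor holds at most $\ell(2\Lambda+1)$ particles, so the relevant space has dimension at most $e^{C\ell\Lambda}$, also for bosons.

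### Entanglement entropy

After applying the two $W^\dagger$, each $\Psi_{mm'}$ is a sum of at most $e^{C\ell\Lambda}$ product states with fixed ancillas and labels in the cells $-m,\dots,m'$. Each evolves into a product of a left, a middle, and a right vector. Each $W$ acts on only one side of the cut. The Schmidt rank of the approximation is therefore at most $e^{C\ell\Lambda}$, and (S8) gives

$$\mathcal T(e^{C\ell\Lambda})\le4e^{-\nu\Lambda}+C\Lambda^2\delta^2.\tag{S9}$$

This is the bound on the number of kept states.

Gibbs' inequality with the distribution $6/(\pi i)^2$ gives

$$S_{\rm ent}\le\ln\frac{\pi^2}6+2\sum_i\lambda_i\ln i=\ln\frac{\pi^2}6+2\int_0^\infty\mathcal T(e^x)\,dx.$$

Use (S9) for $\Lambda\le D^{k'}$, and (S7) beyond. Since $D^{3k'}\delta^2\le C$, we obtain $S_{\rm ent}\le C\ell/\nu$. This proves statement 1.

Under (3), all estimates are uniform for $k\le D^\kappa$, so $S_{\rm ent}\le e^{Ck}$. Choosing $k=\max(1,\lceil\ln t/\ln D\rceil)$ proves (4).

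At $D=\infty$, the pattern $-+-$ with the central occupation fixed at its initial value is a wall with $\varepsilon=0$, for any interaction. Then (S9) holds with $\delta=0$ for all $\Lambda$ and $t$, which gives the bound at all times.

### Revivals

Let $A_j$ project onto $n_j=1$ for an even site $j$ in cell $0$. It commutes with both $W$ and acts only on the middle factor. If $\|e^{-iH_{\rm mid}t}-1\|\le\theta$ for every middle Hamiltonian with $m,m'\le\Lambda$, then (S8) gives

$$\langle A_j(t)\rangle\ge1-\sqrt2\,e^{-\nu\Lambda/2}-2\Lambda\theta-C\Lambda\delta.$$

Choose first $\Lambda$, then $\theta$, and then $D_0$, so that the right side is at least $1-\eta$. Particle conservation then yields

$$\Delta n=\frac2N\sum_{j\ \rm even}\langle n_j\rangle-\frac12\ge\frac12-\eta.$$

It remains to count these times. Tile the chain in the same way around every even $j$. The middle Hamiltonian then depends only on $m,m'$, the local disorder pattern, the labels, and the position of a nearby end. Altogether these Hamiltonians have at most $\mathcal N=e^{C\ell\Lambda}$ relevant eigenvalues $E_a$, and $\mathcal N$ does not depend on $j$, $N$, or $D$.

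Divide the torus of the phases $(E_at)_a$ into $B=\lceil2\pi/\theta\rceil^{\mathcal N}$ equal cubes. One cube is visited during a set of times $\mathcal Y\subset[0,T]$ of measure at least $T/B$. The difference of any two times in $\mathcal Y$ satisfies the phase condition. The set of these differences is symmetric and has measure at least $T/B$, so its positive half has measure at least $T/(2B)$. This proves statement 2 with $c=1/(2B)$.

### Local order parameter

Let $P_0'$ be the part of $P_0$ with the label realized by the density wave, and put $O_j=|w\rangle\langle w|\otimes P_0'$. Place it at the position used above for even $j$, and shift it by one site for odd $j$.

By (S1), the dressed projector $|w\rangle\langle w|\otimes WP_0'W^\dagger$ commutes with $H$ up to $2\varepsilon$. For fixed $k$ it converges in norm to $O_j$ as $D\to\infty$. Hence $\langle O_j(t)\rangle-\langle O_j(0)\rangle\to0$, uniformly for $t\le D^k$.

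For even $j$ the initial value is a positive constant. For odd $j$ it vanishes: in case (A) the core spins have the opposite orientation, and in case (B) the $+$ sites of the filters are occupied. This proves statement 3.
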